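# The links of the truncation method at an arbitrary scattering order

Claude

*Autonomous unpublished manuscript*

*Abstract.* The truncation method requires a link between the entire function $\tau$ of the Darboux transformation and the solution $\psi$ of the Lax pair. Musette and Conte read the possible links in Gambier's list, which covers scattering order three. We determine them at every order $n\ge3$, without using any list, when the equation for $\tau_x/\tau$ is polynomial in the derivatives and rational in the unknown. If the Galois group of the scattering problem is transitive on lines of solutions, even orders only allow $\tau=\psi$, and odd orders allow exactly one more link, a quadratic one which extends Gambier's equation 25. We also give the complete list for orthogonal scattering problems, and prove finiteness for every fundamental representation of a simple group. Each listed equation has an explicit Darboux involution.

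## 1. Statement of the problem

How many assumptions must one try before concluding that a truncation fails at a given scattering order?

The truncation of Weiss, Tabor and Carnevale [1], in the version of Musette and Conte [2, 3], looks for a Darboux transformation
$$u=U+\mathcal D\,\mathrm{Log}\,\tau$$
of a partial differential equation, together with a scalar Lax pair whose $x$-part $L\psi=0$ has some order $n$. Before any computation, one must choose a *link*, that is, an expression of $\tau$ in terms of $\psi$. Eliminating $\psi$ then gives an ordinary differential equation (ODE) for $Y=\tau'/\tau$, where $'=\partial=\partial_x$. This ODE is the $x$-part of the Bäcklund transformation.

Conte asserts [3, §5] that each order admits only finitely many links. His argument is that the ODE is linearizable, so it has the Painlevé property and can be looked up in the classical lists. For $n=2$ one finds the Riccati equation. For $n=3$ the generic cases are equations 5 and 25 of Gambier [4], and the second one gave the Bäcklund transformation of the Kaup–Kupershmidt equation [2].

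For large $n$ there is no list to consult. The classification of polynomial equations is complete up to order four [5], and at all orders for a quadratic right-hand side [6]. Neither class contains equation 25, which has a pole at $Y=0$. The higher analogues of equation 5 are the well-known projective Riccati equations [7, 8], while recent work on equation 25 remains at linear order three [9]. We know of no classification of the links for $n\ge4$.

We give one for the ODEs which have the shape of those in Gambier's list. Section 7 shows that some restriction on the ODE is necessary.

## 2. Transposition to differential algebra

The time and the spectral parameter are frozen. Let $K$ be an algebraically closed differential field of functions of $x$, with constants $\mathbb C$, and let $L$ be an irreducible operator of order $n$ over $K$. Its Galois group $G$ is connected. It has a unique closed orbit $X$ in the projective space of solutions, and $X$ is a flag variety. We let $\psi$ range over the cone on $X$, and we assume throughout:

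**(H)** $m=\dim X\ge2$, and the hyperplane class generates $\mathrm{Pic}\,X$.

This holds for every fundamental representation of dimension $n\ge3$ of a simple group. There are two main cases.

* $X=\mathbb P^{n-1}$, and $\psi$ is the general solution. This occurs when $G$ contains $SL_n$ or $Sp_n$, as it does for $L=\partial^n-x$ [10].
* $X$ is a quadric $Q^{n-2}$ with $n\ge5$, and a quadratic first integral vanishes on $\psi$. This occurs for $G=SO_n$, and for $G_2$ with $n=7$.

Let $\mathcal H$ be the graded differential ring $K[\psi,\dots,\psi^{(n-1)}]$ modulo the relations which hold on this cone. Its homogeneous elements are called *forms*. Its fractions of degree zero make up the field $F=K(\psi'/\psi,\dots,\psi^{(n-1)}/\psi)$. By the torsor theorem [11, ch. 1], $\mathcal H$ is the homogeneous coordinate ring of $X$ over $K$. We use three standard facts.

**(F1)** $\mathcal H$ is factorial, since $X$ is projectively normal and satisfies (H). The cone without its vertex carries a nowhere vanishing volume form $\Omega$, homogeneous of degree $\iota$. Here $\iota$ is the Fano index of $X$, and $1\le\iota\le m+1$ [12, ch. V]. One has $\iota=m+1$ for $\mathbb P^m$ and $\iota=m$ for $Q^m$.

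**(F2)** No nonempty proper closed subset of $X$ is defined by an ideal stable under $'$, because it would correspond to a $G$-stable subset. In particular, an irreducible form $f$ never divides $f'$. Since $L$ is irreducible, any nonzero linear form $\varphi$ gives a basis $\varphi,\dots,\varphi^{(n-1)}$ of the linear forms.

**(F3)** Every $Y\in F\setminus K$ generates $F$ as a differential field. This is the Galois correspondence, since $F$ is the fixed field of a maximal parabolic subgroup. Once a derivative of $Y$ is algebraic over the previous ones, so are all the later ones. Hence $Y,\dots,Y^{(m-1)}$ are algebraically independent, and $Y$ obeys an ODE of order exactly $m$.

We say that this ODE has *Gambier form* if it reads
$$Y^{(m)}=R,\qquad R\in K(Y)[Y',\dots,Y^{(m-1)}]. \tag{1}$$
The *weight* of $R$ is computed by giving $Y^{(j)}$ the weight $j$. For $m=2$, Painlevé showed that every rational first-degree equation without movable critical points has the form (1), with weight at most two.

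A *link* is an element $Y=\sum_f c_f\tau_f'/\tau_f\notin K$, where the $\tau_f$ are forms of any degree and the $c_f$ are constants. We do not distinguish links which differ by $Y\to\alpha Y+\beta$, by the replacement of $\psi$ with another linear form, or by the multiplication of $\psi$ and $\tau$ by functions of $x$. These operations preserve the *degree* $\delta$ of $Y$, which is the common degree of its coprime numerator and denominator.

**Theorem 1.** *A link whose ODE has Gambier form is equivalent to $Y=\tau'/\tau$, where either $\tau=\psi$, or $\tau'=\psi^\delta$ with $2\le\delta\le m$.*

By (F2), a form of positive degree is determined by its derivative. There are thus at most $m$ formulae to try.

**Theorem 2.** *Under the same hypothesis, if $X=\mathbb P^{n-1}$, the link and the operator are of type (I) or (II) of Section 3. If $X=Q^{n-2}$, they are of type (III) or (IV).*

The existence of $\tau$ need not even be assumed.

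**Theorem 3.** *If any $Y\in F\setminus K$ satisfies (1) with $R$ of weight at most $m$, then a homographic transform of $Y$, with coefficients in $K$, is a link.*

For $n=3$, Theorems 2 and 3 recover the two generic cases of [2, 3].

In the proofs, $\mathrm d$ is the $K$-linear differential, and $'$ acts on differential forms by $(f\,\mathrm dg)'=f'\mathrm dg+f\,\mathrm dg'$. The quotient $\Omega'/\Omega$ is regular of degree zero, so it lies in $K$. This gives Liouville's formula: if $\mathrm df_0\wedge\dots\wedge\mathrm df_m=J\Omega\neq0$, then
$$\frac{J'}{J}\equiv\sum_j\frac{\partial f_j'}{\partial f_j}\pmod K. \tag{2}$$

## 3. The four equations and their Darboux involutions

Let $\Lambda=\kappa\partial^l+\cdots$ be skew-adjoint, so that $l$ is odd. Its Lagrange concomitant $B$ is the quadratic differential polynomial defined by
$$B(f)'=2f\Lambda f,\qquad B(f)=2\kappa ff^{(l-1)}+\text{terms of lower order}\quad(l\ge3).$$
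The four types are
$$
\begin{array}{llll}
\text{(I)} & n\text{ arbitrary}, & L\psi=0, & \tau=\psi,\\
\text{(II)} & n\text{ odd}, & 2\Lambda\psi=q\psi,\ \ q\ne0, & \tau=B(\psi),\\
\text{(III)} & n\text{ odd}, & \Lambda\psi=0,\ \ B(\psi)=0, & \tau=\psi,\\
\text{(IV)} & n\text{ even}, & \Lambda\psi'=\psi,\ \ B(\psi')=\psi^2, & \tau=\psi.
\end{array}
$$

In types (I), (III), (IV), the ODEs are respectively $L\tau/\tau=0$, $B(\tau)/\tau^2=0$ and $B(\tau')/\tau^2=1$, with $\tau^{(j)}/\tau=(\partial+Y)^j1$. In type (II) one has $\tau'=q\psi^2$, and the ODE is
$$\frac{B(\psi)}{\psi^2}=\frac qY,\qquad \frac{\psi^{(j)}}{\psi}=(\partial+z)^j1,\qquad 2z=Y+\frac{Y'}{Y}-\frac{q'}{q}. \tag{3}$$
The leading term of $B$ shows that all four have Gambier form.

Take $\Lambda=\partial^3-r\partial-r'/2$. Then (3) reads $2z'+z^2-r=q/Y$, which is Gambier's equation 25, and (IV) is the conformal Riccati case of his equation 27. The next member of (II) comes from $\Lambda=\partial^5+\partial(a\partial+\partial a)\partial+b\partial+\partial b$. It is the fourth-order equation
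$$2z'''+6zz''+7z'^2+8z^2z'+z^4+2a(2z'+z^2)+2a'z+2b=q/Y .$$

The method also requires an involution $\tau\to1/\tau$, $Y\to-Y$ which preserves the type of the equation. For (I), write $L=N(\partial-Y)$ and replace it by $N^*(\partial+Y)$. For the other types we use the operator identity
$$f\Lambda f=\partial N\partial+\tfrac12(\sigma\partial+\partial\sigma),\qquad \sigma=B(f),\quad N^*=-N. \tag{4}$$

To prove (4), note that $f\Lambda f-\frac12(\sigma\partial+\partial\sigma)$ is skew-adjoint and annihilates $1$. It therefore equals $\partial N\partial+c\partial$ with $c'=0$. Since $c$ is a quadratic differential polynomial in $f$, it vanishes. The right-hand side of (4) determines $N$ and $\sigma$, so the triples $(f,\sigma,N)$ parametrize the pairs $(f,\Lambda)$ freely.

The involution
$$(f,\sigma,N)\longrightarrow(f/\sigma,\ 1/\sigma,\ \sigma^{-1}N\sigma^{-1}) \tag{5}$$
settles two cases. In type (II), $(f,\sigma)=(\psi,\tau)$, and the equation $\sigma'=qf^2$ is preserved with $q\to-q$. In type (IV), $(f,\sigma)=(\tau',\tau^2)$ goes to $(-(1/\tau)',\tau^{-2})$. In type (III), where $(f,\sigma)=(\tau,0)$, one takes $(f,N)\to(1/f,f^{-2}Nf^{-2})$.

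For type (II) with constant $q$, (5) is the conjugation of $\Lambda$ by $1-q\psi\tau^{-1}\partial^{-1}\psi$. This is the known Darboux transformation of the CKP hierarchy and its reductions [13, 14]. If $\Lambda=\partial^n+U\partial^{n-2}+\cdots$, it sends $U$ to $U+n\,\partial^2\mathrm{Log}\,\tau$. The Riccati systems behind the other types are also known [7]. What remains to be proved is that the list is complete.

## 4. The singular values of $Y$

Let $Y=P/Q$ satisfy (1), with $P,Q$ coprime forms of degree $\delta$. Put $y_j=Y^{(j)}$, $P_a=P-aQ$ for $a\in K$, and $P_\infty=Q$. Let $S$ be any finite set containing $\infty$ and the poles of the coefficients of $R$. Let $X_S$ be the affine open set on which $P_a\ne0$ for all $a\in S$.

**Lemma.**

1. *The ring of regular functions on $X_S$ is $A=K[y_0,\dots,y_{m-1}]\big[(y_0-a)^{-1}:a\in S\setminus\{\infty\}\big]$.*
2. *Every $P_a$ is a power $\Delta_a^{k_a}$ of one irreducible form.*
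3. *The degrees of the $\Delta_a$, $a\in S$, have greatest common divisor one.*

*Proof.* Both rings in (1) are stable under $'$, and $A$ consists of functions regular on $X_S$. By (F3), the morphism $X_S\to\operatorname{Spec}A$ is birational.

Put $\omega=\mathrm dy_0\wedge\dots\wedge\mathrm dy_{m-1}$, and let $\omega_0$ generate the $m$-forms near a point of $X$. The Jacobian $g=\omega/\omega_0$ satisfies
$$g'/g=\partial R/\partial y_{m-1}-\omega_0'/\omega_0. \tag{6}$$
The first term lies in $A$, and the second is regular at the point. If $g$ vanished on a prime divisor of $X_S$, the regularity of $g'/g$ would make the ideal of this divisor stable, against (F2). The morphism is therefore étale and birational, hence an open immersion.

Suppose it is not onto. Since $X_S$ is affine, its complement in $\operatorname{Spec}A$ contains a prime divisor $E$. Let $Z$ be the centre on $X$ of the valuation ring $\mathcal O_E$. A prime divisor of $X$ either meets $X_S$, or is a pole of $y_0$, or is a zero of a unit $y_0-a$ of $A$. None of these is $E$, so $Z$ has codimension at least two.

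Take $\omega_0$ at the generic point of $Z$. As $E$ is contracted, $1/g$ vanishes along $E$. But (6) gives $g'/g\in\mathcal O_E$. The maximal ideal of $\mathcal O_E$ is then stable under $'$, and so is the ideal of $Z$. This contradicts (F2), and proves the first statement.

For the second, enlarge $S$ so that it contains $a$. If $P_a$ had two distinct irreducible factors $f_1,f_2$, then $f_1^{\deg f_2}/f_2^{\deg f_1}$ would be a unit of $A$. It would thus equal $c\prod_b P_b^{\nu_b}$. This is impossible, because the $P_b$ are pairwise coprime and $f_1,f_2$ cannot appear in such a product with exponents of opposite signs.

For the third, $A$ is factorial, so a hyperplane section is principal on $X_S$. A linear form can therefore be written $f\prod_{a\in S}\Delta_a^{\nu_a}$ with $f\in F$. Comparing degrees ends the proof. ∎

*Proof of Theorem 3.* Define $h$ by $(\mathrm dQ/Q)\wedge\omega=h\Omega$. It has degree $-\iota$, and by the Lemma it has neither zeros nor poles over $X_S$. Hence
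$$h=c\prod_{a\in S}\Delta_a^{\nu_a},\qquad \sum_{a\in S}\frac{\nu_a}{k_a}=-\frac{\iota}{\delta}\ne0 .$$
Apply (2) to $(Q,y_0,\dots,y_{m-1})$. By the weight hypothesis,
$$h'/h=r_1(Y)Y'+r_0(Y),$$
where $r_0,r_1\in K(Y)$ have their poles in $S$. The residues of $r_1\,\mathrm dY$ add up to zero. So there is an $a\in S$ at which its polar part is not $(\nu_a/k_a)\,\mathrm d\zeta/\zeta$, where $\zeta=Y-a$, or $\zeta=1/Y$ if $a=\infty$. Then
$$\frac{h'}h-\frac{\nu_a}{k_a}\frac{\zeta'}{\zeta}=s_1(\zeta)\zeta'+s_0(\zeta),$$
where $s_0,s_1$ are rational and $s_1$ has a pole of some order $p\ge1$ at $0$.

The left side is regular along $\Delta_a=0$. By (F2), $\zeta'$ has order $k_a-1$ there, so $s_1\zeta'$ has the negative order $k_a(1-p)-1$. It must be cancelled by $s_0$, whose order is a multiple of $k_a$. Therefore $k_a=1$, and $\zeta'$ restricts on $\Delta_a=0$ to some $\gamma\in K^*$.

Write $\zeta=\Delta_a/\tilde Q$, with $\tilde Q$ of degree $\delta$. The form $\Delta_a'-\gamma\tilde Q$ is divisible by $\Delta_a$, so it equals $\beta\Delta_a$ with $\beta\in K$. Thus $\gamma/\zeta+\beta=\Delta_a'/\Delta_a$. ∎

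## 5. Why there are finitely many links

We now prove Theorem 1.

*First step. There is only one function $\tau$.* Split the $\tau_f$ into irreducible factors. By (F2), each factor whose total coefficient is nonzero divides the denominator of $Y$. By the Lemma, only one such factor exists. We may thus take $Y=\tau'/\tau$, with $\tau$ irreducible of degree $\delta$. If $\delta=1$, we rename $\tau$ as $\psi$. From now on $\delta\ge2$.

*Second step. Exactly one $P_a$ is a proper power.* Suppose that $\tau'-a\tau=f^k$ and $\tau'-b\tau=g^l$, with $a\neq b$, $f,g$ irreducible and $k,l\ge2$. The derivative of $f^k-g^l=(b-a)\tau$ is a combination $\alpha f^k+\beta g^l$ over $K$, so
$$f^{k-1}(kf'-\alpha f)=g^{l-1}(lg'+\beta g).$$
Hence $f'$ and $g'$ lie in the ideal $(f,g)$. Its zero set is nonempty since $m\ge2$, against (F2).

All the $\Delta_b$ but at most one therefore have degree $\delta$. By the third statement of the Lemma, there is an exception and it is linear:
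$$\tau'-a\tau=\varphi^\delta,\qquad \deg\varphi=1. \tag{7}$$
Multiplying $\tau$ and $\varphi$ by functions of $x$ would remove $a$. It remains to bound $\delta$. We take $a\in S$ and write $\varphi_j=\varphi^{(j)}$.

*Third step. The Jacobian.* Define the form $J$ by
$$\mathrm d\tau\wedge\mathrm d\varphi_0\wedge\dots\wedge\mathrm d\varphi_{m-1}=J\Omega,\qquad \deg J=\delta+m-\iota. \tag{8}$$
Two triangular changes of variables give
$$\tau^m\,\mathrm d\tau\wedge\omega=\mathrm d\tau\wedge\mathrm d\tau'\wedge\dots\wedge\mathrm d\tau^{(m)}=(\delta\varphi^{\delta-1})^mJ\Omega .$$
By the Lemma, $J$ has no zero over $X_S$. It is thus a product of forms $\Delta_b$, hence a nonzero polynomial $J(\tau,\varphi)$. Let $e$ be its degree in $\varphi$.

*Fourth step. The simplified equation exists.* This is an algebraic version of Painlevé's $\alpha$-method. Put $K_1=K(\tau,\varphi)$ and $\mathcal P=K_1[\varphi_1,\dots,\varphi_{n-1}]$. The quotients $\varphi_j/\varphi$ belong to $A$ by the Lemma, and $y_i\in K_1[\varphi_1,\dots,\varphi_i]$ by (7). So $\mathcal P$ is the polynomial ring $K_1[\varphi_1,\dots,\varphi_{m-1}]$, and
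$$\varphi_m=\rho(\tau,\varphi;\varphi_1,\dots,\varphi_{m-1}).$$

Let $\mathcal P_w$ be the $K_1$-span of the monomials in $\varphi_1,\dots,\varphi_{n-1}$ of weight at most $w$, where $\varphi_j$ has weight $j$. Its dimension grows like $w^{m-1}$. The finitely generated algebra $\operatorname{gr}\mathcal P$ therefore has Krull dimension $m-1$.

Let $\bar\varphi_j$ be the class of $\varphi_j$ in degree $j$. Since $\varphi_n$ is a linear combination of $\varphi_0,\dots,\varphi_{n-1}$, differentiation maps $\mathcal P_w$ into $\mathcal P_{w+1}$. It induces a derivation $D$ of $\operatorname{gr}\mathcal P$ with
$$D\,K(\tau)=0,\qquad D\bar\varphi_j=\bar\varphi_{j+1}\ \ (j<n-1),\qquad D\bar\varphi_{n-1}=0 .$$

In characteristic zero, minimal primes are stable under derivations. Divide by one whose quotient has dimension $m-1$. The fraction field has transcendence degree $m$ over $K(\tau)$, and it is generated by $\varphi$ and its $D$-derivatives. As in (F3), the first $m$ of these are algebraically independent.

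Hence $\bar\varphi_1,\dots,\bar\varphi_{m-1}$ are algebraically independent over $K_1$ in $\operatorname{gr}\mathcal P$. The filtration is thus the filtration by weight of $K_1[\varphi_1,\dots,\varphi_{m-1}]$. In particular, *$\rho$ has weight at most $m$*. Let $\rho_0$ be its part of weight $m$, so that $D\bar\varphi_{m-1}=\rho_0$.

*Fifth step. A Wronskian inequality.* The general solution of the simplified equation $v^{(m)}=\rho_0(\tau,v;v',\dots,v^{(m-1)})$, in a new variable $\xi$ and with $\tau$ constant, is
$$v(\xi)=\sum_{j\le n-1}\bar\varphi_j\,\xi^j/j! .$$
It is a polynomial of some degree $s$, with $m-1\le s\le n-1$. Its derivatives with respect to the $m$ initial values are polynomials of degree at most $s$ which solve the linearized equation. Let $W(\xi)$ be their Wronskian, so that $W(0)=1$.

Formula (2) applied to (8) gives $\partial\rho/\partial\varphi_{m-1}\equiv J'/J \pmod K$. The terms of weight one give $\partial\rho_0/\partial\bar\varphi_{m-1}=DJ/J$. By Abel's identity,
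$$W(\xi)=J(\tau,v(\xi))/J(\tau,\varphi),$$
which has degree $es$. The Wronskian of $m$ independent polynomials of degree at most $s$ has degree at most $m(s-m+1)$. Using $s\le n-1$, we obtain
$$e\le\frac{m(n-m)}{n-1}<m. \tag{9}$$

*Sixth step. The bound.* By homogeneity, each coefficient of $\rho$ is a power of $\varphi$ times a rational function of $\tau/\varphi^\delta$.

Suppose that $\rho$ has a pole of order $i\ge1$ along some $\Delta=\tau-b\varphi^\delta$, $b\in K$. This form is irreducible by the second step. Setting $\tau=b\varphi^\delta$ in $\Delta^i\rho$ gives a nonzero homogeneous element of $K[\varphi^{\pm1},\varphi_1,\dots,\varphi_{m-1}]$. By the fourth step, it has degree at most $m$ in $\varphi_1,\dots,\varphi_{m-1}$. A suitable power of $\varphi$ turns it into a nonzero form of degree at most $m$. This form vanishes on $\Delta=0$, because $\Delta^i\varphi_m$ does. Hence $\delta\le m$.

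If $\rho$ has no such pole, the ring $K[\tau,\varphi^{\pm1},\varphi_1,\dots,\varphi_{m-1}]$ is stable under $'$, so it equals $\mathcal H[1/\varphi]$. Then $J$ is a unit of this ring, that is, $J=c\varphi^e$ with $e=\delta+m-\iota$. Now (9) gives $\delta<\iota\le m+1$. ∎

## 6. Projective spaces and quadrics

We now prove Theorem 2. We use the following remark. If $\psi M\psi$ is a total derivative for an arbitrary function $\psi$, its variational derivative $(M+M^*)\psi$ vanishes, so $M$ is skew-adjoint.

### 6.1 The general solution

Here $m=n-1$ and $\iota=n$. The case $\delta=1$ is type (I).

If $\delta\ge2$, then $J$ has degree $\delta-1$, so it can only be $c\varphi^{\delta-1}$. Inequality (9) reads $\delta-1\le1$. Thus $\delta=2$.

Rename $\varphi$ as $\psi$, and let $L$ be its monic operator. By (8), $J$ is proportional to $\partial\tau/\partial\psi^{(n-1)}$, so $\partial\tau/\partial\psi^{(n-1)}=c\psi$ with $c\in K^*$. For an arbitrary function $\psi$, relation (7) becomes the identity
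$$\tau'-a\tau-\psi^2=c\,\psi L\psi .$$
Put $g=\exp(-\int a)$ and $\Lambda=g(cL+1)$. Then $(g\tau)'=\psi\Lambda\psi$. Hence $\Lambda$ is skew-adjoint, $n$ is odd, and $2g\tau=B(\psi)$. The equation $L\psi=0$ reads $\Lambda\psi=g\psi$. This is type (II), with $q=2g$.

### 6.2 The isotropic solutions

Here $m=n-2$ and $\iota=m$. Let $I=0$ be the equation of the quadric, so that $\Omega$ is the residue along $I=0$ of the standard volume form.

Suppose $\delta\ge2$. Since $J$ is a product of forms $\Delta_b$ and has degree $\delta$, we have $J=\alpha\tau+\beta\varphi^\delta$. Inequality (9) gives $e\le2m/(m+1)<2$, so $\beta=0$. Up to a factor in $K^*$,
$$J=\theta\tau,\qquad \theta=\frac{\partial I}{\partial\varphi_{m+1}}\frac{\partial}{\partial\varphi_m}-\frac{\partial I}{\partial\varphi_m}\frac{\partial}{\partial\varphi_{m+1}} .$$
So $\tau$ is an eigenvector of the derivation $\theta$, with a nonzero eigenvalue.

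On linear forms, $\theta$ has zero trace and annihilates $\varphi_0,\dots,\varphi_{m-1}$. It is not nilpotent, so it is diagonalizable, with exactly two further eigenforms $\ell_\pm$ of opposite nonzero eigenvalues. Every eigenvector in $\mathcal H$ with a nonzero eigenvalue is then divisible by $\ell_+$ or by $\ell_-$. This contradicts the irreducibility of $\tau$.

Thus $\tau=\psi$. Up to a factor in $K^*$, the Jacobian of $(\psi,\dots,\psi^{(m)})$ is the linear form $\partial I/\partial\psi^{(n-1)}$. By the Lemma it has no zero over $X_S$, so it is proportional to $\psi$ or to some $\psi'-b\psi$. Multiply $\psi$ by a function of $x$ to make $b=0$, and multiply $I$ by a function of $x$ to make it a first integral. After rescaling $L$, one has identically
$$I'=2\psi L\psi\qquad\text{or}\qquad I'=2\psi'L\psi .$$

In the first case, $L$ is skew-adjoint and $I=B(\psi)$. This is type (III).

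In the second case, $\partial L$ is skew-adjoint, that is, $\partial L=L^*\partial$. Applying this to $1$ shows that $L=\Lambda\partial+c$ with $c$ constant, and then $\Lambda^*=-\Lambda$. Hence $I=B(\psi')+c\psi^2$. As $I$ is nondegenerate, $c\neq0$, and we may rescale to $c=-1$. This is type (IV). ∎

## 7. Two hypotheses which cannot be dropped

### 7.1 Linearizability alone does not give finiteness

Let $X=\mathbb P^{n-1}$, and fix any $\delta$. The condition $\tau'=\psi^\delta$ is an inhomogeneous linear differential system for the coefficients of a form $\tau$ of degree $\delta$.

The Galois group of this system together with $L$ maps onto the reductive group $G$, and so does a Levi subgroup. That subgroup acts affinely on the solutions, hence fixes one of them. Adjoin the coefficients of this solution to $K$ and take the algebraic closure. The Galois group of $L$ is still $G$.

If $\psi^k$ divided $\tau$ exactly, with $1\le k\le\delta$, then $\psi^{k-1}$ would divide $\tau'=\psi^\delta$ exactly, which is absurd. So the link $Y=\psi^\delta/\tau$ has degree $\delta$. Its ODE has order $n-1$ and is linearizable, and its general solution has no movable singularities other than poles. Without a restriction on the form of the ODE, every order thus admits infinitely many links.

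### 7.2 First degree does not imply Gambier form

Let $n\ge4$ be even, let $\Lambda$ be skew-adjoint of order $n-1$, and let $b'\neq0$. Take
$$L=\Lambda\partial+b,\qquad \tau=B(\psi')+b\psi^2,\qquad\text{so that}\quad \tau'=b'\psi^2 .$$
This family contains $\partial^n-x$, for which $X=\mathbb P^{n-1}$. The link is quadratic, and its ODE is
$$\frac{B(\psi')}{\psi^2}+b=\frac{b'}Y,\qquad 2\frac{\psi'}{\psi}=Y+\frac{Y'}{Y}-\frac{b''}{b'} .$$
It has first degree in $Y^{(n-1)}$, but the coefficient of this derivative contains the factor $Y'+Y^2-(b''/b')Y$. The list of Theorem 2 therefore does not extend unchanged to equations which are rational in the derivatives.

## 8. Classification results

The table collects the links whose ODE has Gambier form. The last column gives the equation of Gambier's list which each type extends.

| Orbit $X$ | Order $n$ | Order of the ODE | Scattering problem | Link | Gambier |
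|---|---|---|---|---|---|
| $\mathbb P^{n-1}$ | any | $n-1$ | $L\psi=0$ | $\tau=\psi$ | 5 |
| $\mathbb P^{n-1}$ | odd | $n-1$ | $2\Lambda\psi=q\psi$ | $\tau=B(\psi)$ | 25 |
| $Q^{n-2}$ | odd | $n-2$ | $\Lambda\psi=0$ | $\tau=\psi$ | none |
| $Q^{n-2}$ | even | $n-2$ | $\Lambda\psi'=\psi$ | $\tau=\psi$ | 27 |
| any other, with (H) | any | $m$ | not classified | at most $\tau=\psi$ and $\tau'=\psi^\delta$, $2\le\delta\le m$ | |

## 9. Conclusion

When $\psi$ is the general solution of a scattering problem with a transitive Galois group, and the Bäcklund equation has Gambier form, the choice of the link is settled at all orders. One assumption must be tried at even order and two at odd order. The second one forces the operator to be skew-adjoint up to an additive function, so the Kaup–Kupershmidt link belongs to the only exceptional series.

Two questions remain open. For orbits other than projective spaces and quadrics, we have bounded $\delta$ but have not decided whether $\delta\ge2$ occurs. For first-degree equations which are rational in the derivatives, Section 7.2 provides further links, and we do not know whether their degree is bounded at each order.
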